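\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{maintheorem}{Theorem \ref{theoremmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Intrinsic approximation without measures]{Intrinsic approximation without measures - a short proof of the Fishman--Simmons theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dirichlet-type theorem of L. Fishman and D. Simmons for the limit set of a rational iterated function system. First, we derive a pigeonhole principle directly from the definition of Hausdorff dimension, by considering a cover with as few intervals as possible. Next, we read off the approximating rational, its membership in the limit set, and the error bound from one linear identity. No measure is used, the constant is explicit, and the open set condition turns out to be unnecessary. The final section shows that our range for the bound on the denominator is optimal, and corrects the endpoint of the range originally stated.
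\end{abstract}

\maketitle

\section{Introduction}

Among the problems proposed by K. Mahler in 1984 \cite{Mahler} is that of approximating points of the ternary Cantor set by rationals which themselves belong to the set. On the real line, the model for such a result is Dirichlet's theorem: given $x\in\R$ and $Q\in\N$, some fraction $p/q$ with $1\leq q\leq Q$ satisfies $|qx-p|<1/Q$. One proves it by finding two fractional parts $\{nx\}$ and $\{mx\}$ which are close together, and subtracting them. R. Broderick, L. Fishman, and A. Reich applied this reasoning to the numbers $\{3^nx\}$ and obtained the following:

\begin{proposition}[{\cite[Corollary 2.2]{BFR}}]
If $x$ is an irrational point of the Cantor set $C$, then infinitely many $p/q\in\Q\cap C$ satisfy
\[
|x-p/q|<q^{-1}(\log_3 q)^{-1/\dim C}.
\]
\end{proposition}

Fishman and D. Simmons \cite{FS} extended this result to fractals which need not be invariant under multiplication by an integer. We use their terminology, except that we do not make the open set condition part of the definition of an iterated function system.

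\begin{definition}
Let $E$ be a nonempty finite set. A \emph{rational iterated function system} (\emph{rational IFS}) is a family of maps of $\R$ of the form
\[
u_a(t)=\frac{p_at+r_a}{q_a},\qquad p_a,q_a,r_a\in\Z,\quad 0<|p_a|<q_a\qquad(a\in E).
\]
Its \emph{limit set} is $J:=\pi(E^\N)$, where $\pi(\omega):=\lim_{n\to\infty}u_{\omega_1}\circ\cdots\circ u_{\omega_n}(0)$.
\end{definition}

\begin{definition}
A point $x\in J$ is \emph{intrinsically approximable with respect to} a function $\psi$ if the inequality $|x-p/q|\leq\psi(q)/q$ has infinitely many solutions $p/q\in\Q\cap J$.
\end{definition}

The fixed points of the maps $u_a$ are rationals in $J$, so we may let $q_J$ denote the least denominator of a rational in $J$. We disregard the trivial case in which $J$ is a single rational point. Throughout the paper,
\[
\delta:=\dim_H J,\qquad D:=\diam J,\qquad b:=\max_{a\in E}q_a,\qquad
\gamma:=\max_{a\in E}\frac{\log|p_a|}{\log q_a}.
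\]
Thus $D>0$, $b\geq2$, and $0\leq\gamma<1$. The inequality $\delta>0$ will come out of the proof.

\begin{maintheorem}
Let $J$ be the limit set of a rational IFS, and put $K:=3b^2D(2\log b)^{1/\delta}$. If $x\in J$, $Q>1$, and $Q\geq q_J$, then some $p/q\in\Q\cap J$ with $1\leq q\leq Q$ satisfies
\[
|x-p/q|\leq Kq^{\gamma-1}(\log Q)^{-1/\delta}.
\]
Consequently, every irrational $x\in J$ is intrinsically approximable with respect to $\psi(q):=Kq^\gamma(\log q)^{-1/\delta}$.
\end{maintheorem}

This is the main theorem of Fishman and Simmons \cite[Theorem 2.1]{FS}, with an explicit constant and without the open set condition. They state it for $Q\geq b$. That range is contained in ours, except when it includes values of $Q$ for which $J$ has no rational of denominator at most $Q$, and for those values the conclusion is false. We discuss this point in Section \ref{sectionrange}.

The proof in \cite{FS} starts from the theorem that, under the open set condition, $\delta$-dimensional Hausdorff measure on $J$ is Ahlfors regular \cite[Theorem 4.14]{Mattila}. Behind that theorem lie the construction of a self-similar measure, a volume estimate for the number of cylinders meeting a ball, and the identification of $\delta$ with the similarity dimension \cite{Moran,Hutchinson}. J. Schleischitz \cite[Theorem 2.1]{Schleischitz} gave an argument which avoids measures and separation conditions, and which applies to affine systems in $\R^d$. However, it replaces $\delta$ by $\log\#(E)/\log(1/\tau)$, where $\tau$ is the largest contraction ratio, and so it recovers the exponent of \cite{FS} only when all the ratios are equal.

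The proof below reaches the exponent $1/\delta$ using nothing about Hausdorff dimension beyond its definition. We keep the plan of \cite{BFR,FS}, which is to find a close return in the orbit of $x$ and pass to an eventually periodic point, and we simplify both steps.
\begin{itemize}
\item[(i)] The regularity theorem is replaced by a descent on the number of intervals in a finite cover (Lemma \ref{lemmapigeonhole}). The inequality of that lemma, and the idea of placing a small copy of $J$ at each point of a separated set, are due to K. Falconer \cite{Falconer}, who iterates the copies and distributes a mass on the resulting Cantor set. We instead rescale a cover once. This is a finite form of the classical scaling argument for self-similar sets, and we claim no priority for the device itself.
\item[(ii)] The computation of the periodic point and the separate estimate of its distance from $x$ are replaced by the identity \eqref{identity}. It is Dirichlet's subtraction, as used in \cite{BFR} for an integer base, written for a general rational IFS.
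\end{itemize}

\section{A Dirichlet-type theorem without measures}

For $\omega\in E^\N$ and $n\geq0$ we write
\[
u_{\omega_1^n}:=u_{\omega_1}\circ\cdots\circ u_{\omega_n},
\]
the empty composition being the identity. The contraction ratio of each $u_a$ lies between $1/b$ and $1-1/b$. The limit defining $\pi$ is therefore uniform, and $J$ is compact. It is immediate from the definition of $\pi$ that $u_a(J)\subset J$ for all $a\in E$, and that
\begin{equation}
\label{cylinder}
\pi(\omega)\in u_{\omega_1^n}(J)\subset J\qquad\text{for all }n\geq0.
\end{equation}

\begin{theorem}
\label{theoremmain}
Let $J$ be the limit set of a rational IFS, and put $K:=3b^2D(2\log b)^{1/\delta}$. If $x\in J$, $Q>1$, and $Q\geq q_J$, then some $p/q\in\Q\cap J$ with $1\leq q\leq Q$ satisfies
\begin{equation}
\label{main}
|x-p/q|\leq Kq^{\gamma-1}(\log Q)^{-1/\delta}.
\end{equation}
Consequently, every irrational $x\in J$ is intrinsically approximable with respect to $\psi(q):=Kq^\gamma(\log q)^{-1/\delta}$.
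\end{theorem}

\begin{lemma}[Pigeonhole principle]
\label{lemmapigeonhole}
If $N\geq2$ points of $J$ have mutual distances at least $3r>0$, then $N\leq(bD/r)^\delta$. In particular $\delta>0$, and every sequence of $N\geq 2$ points of $J$ has two terms at distance at most $3bDN^{-1/\delta}$.
\end{lemma}

\begin{proof}
Note that $r<D$, and let $\lambda=r/(bD)$. For each of the $N$ points, choose a coding $\omega$ and take the first set in \eqref{cylinder} whose diameter is at most $r$; its diameter exceeds $r/b$. This gives copies $v_1(J),\ldots,v_N(J)\subset J$ at mutual distances at least $r$, where each $v_i$ is a similarity of ratio greater than $\lambda$.

Suppose that $N\lambda^\delta>1$, and choose $s>\delta$ with $N\lambda^s\geq1$. Define the \emph{cost} of a family of intervals to be the sum of the $s$th powers of their lengths. Since $s>\dim_HJ$ and $J$ is compact, $J$ has a finite cover by open intervals with cost less than $r^s$. Choose such a cover with as few intervals as possible.

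Each interval is shorter than $r$, so it meets at most one copy. Hence for some $i$, the intervals which meet $v_i(J)$ cost less than $r^s/N$. Their preimages under $v_i$ cover $J$ and cost less than $\lambda^{-s}r^s/N\leq r^s$. But this new cover has fewer intervals, since those meeting the other copies were discarded. This contradiction shows that $N\lambda^\delta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
If $Q<b^2$, any rational in $J$ with denominator $q_J$ will do, because the right hand side of \eqref{main} then exceeds $D$. So assume that $N:=\lfloor\log_bQ\rfloor\geq2$. Write $x=\pi(\omega)$ and
\[
f_j(t):=u_{\omega_1^j}(t)=\frac{P_jt+R_j}{Q_j},
\]
where $P_j=p_{\omega_1}\cdots p_{\omega_j}$, $Q_j=q_{\omega_1}\cdots q_{\omega_j}$, and $R_j\in\Z$. By \eqref{cylinder}, the points $f_j^{-1}(x)$ lie in $J$. Since $N\geq\log Q/(2\log b)$, Lemma \ref{lemmapigeonhole} gives $0\leq n<m<N$ such that
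\begin{equation}
\label{close}
|f_m^{-1}(x)-f_n^{-1}(x)|\leq3bDN^{-1/\delta}\leq\frac Kb(\log Q)^{-1/\delta}.
\end{equation}
As $f_j^{-1}(t)=(Q_jt-R_j)/P_j$ and $P_n$ divides $P_m$, there are integers $p,q$ such that
\begin{equation}
\label{identity}
P_m\bigl(f_m^{-1}(t)-f_n^{-1}(t)\bigr)=qt-p\qquad\text{for all }t\in\R.
\end{equation}
Let $g=u_{\omega_{n+1}}\circ\cdots\circ u_{\omega_m}$, so that $f_m=f_n\circ g$, and let $\theta$ be the slope of $g$. We use \eqref{identity} three times.

\begin{itemize}
\item Comparing slopes gives $q=Q_m(1-\theta)$. Since $|\theta|\leq1-1/b$,
\[
0<Q_m/b\leq q\leq2Q_m\leq 2b^{N-1}\leq Q.
\]
\item The contraction $g$ maps the compact set $J$ into itself, so it has a fixed point $y\in J$. The left hand side of \eqref{identity} vanishes at $t=f_n(y)=f_m(y)\in J$. Thus $p/q\in J$.
\item Putting $t=x$, and using \eqref{close} together with $|P_m|\leq Q_m^\gamma\leq(bq)^\gamma\leq bq^\gamma$, we get
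\[
|qx-p|\leq Kq^\gamma(\log Q)^{-1/\delta}.
\]
\end{itemize}
This proves \eqref{main}. Since $\gamma<1$, the inequality remains true if $p/q$ is reduced to lowest terms.

Finally, let $Q\to\infty$. The rationals in \eqref{main} tend to $x$, so if $x$ is irrational then infinitely many of them are distinct and have $q\geq2$. For these we have $(\log Q)^{-1/\delta}\leq(\log q)^{-1/\delta}$, which gives the last assertion.
\end{proof}

\section{Optimality of the range of $Q$}
\label{sectionrange}

The hypothesis $Q\geq q_J$ cannot be weakened, since for $Q<q_J$ there is no rational to choose from. It compares with the hypothesis $Q\geq b$ of \cite{FS} as follows:

\begin{observation}
We always have $q_J<2b$. If $p_a>0$ for at least one $a\in E$, then $q_J<b$.
\end{observation}

\begin{proof}
The fixed point $r_a/(q_a-p_a)$ of $u_a$ lies in $J$, so $q_J\leq q_a-p_a$ for all $a\in E$.
\end{proof}

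When every map reverses orientation, it can happen that $q_J>b$.

\begin{example}
Let $u_1(t)=(1-t)/4$ and $u_2(t)=(2-t)/4$, so that $b=4$. These maps send $I=[2/15,7/15]$ onto the disjoint subintervals $[2/15,13/60]$ and $[23/60,7/15]$ of $I$. Hence the open set condition holds, and
\[
J\subset(0,1/4)\cup(1/3,1/2).
\]
No fraction with denominator at most $4$ lies in this set.
\end{example}

Thus \cite[Theorem 2.1]{FS}, read literally, fails for this IFS at $Q=4$. The cause is the bound $q_{(1)}(q_{(2)}-p_{(2)})\leq q_{(1)}q_{(2)}$ in its proof, which is false when $p_{(2)}<0$. The slip costs only a factor of $2$ in the denominator, so it affects the statement only for $Q<2b$. Theorem \ref{theoremmain} gives the conclusion of \cite[Theorem 2.1]{FS} for every $Q$ for which that conclusion is true.

\begin{thebibliography}{9}

\bibitem{BFR}
R.~Broderick, L.~Fishman, and A.~Reich, \emph{Intrinsic approximation on Cantor-like sets, a problem of Mahler}, Mosc. J. Comb. Number Theory \textbf{1} (2011), 291--300; arXiv:1106.0526.

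\bibitem{Falconer}
K.~J. Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

\bibitem{FS}
L.~Fishman and D.~Simmons, \emph{Intrinsic approximation for fractals defined by rational iterated function systems: Mahler's research suggestion}, Proc. Lond. Math. Soc. (3) \textbf{109} (2014), 189--212. Our references are to the text of arXiv:1208.2089.

\bibitem{Hutchinson}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Mahler}
K.~Mahler, \emph{Some suggestions for further research}, Bull. Aust. Math. Soc. \textbf{29} (1984), 101--108.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Studies in Advanced Mathematics, vol.~44, Cambridge University Press, 1995.

\bibitem{Moran}
P.~A.~P. Moran, \emph{Additive functions of intervals and Hausdorff measure}, Proc. Cambridge Philos. Soc. \textbf{42} (1946), 15--23.

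\bibitem{Schleischitz}
J.~Schleischitz, \emph{On intrinsic and extrinsic rational approximation to Cantor sets}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1560--1589; arXiv:1812.10689.

\end{thebibliography}

\end{document}
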